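\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,paralist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\reg}{\operatorname{reg}}

\begin{document}
\title{Zeuthen's problem for arithmetically Gorenstein curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
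\maketitle

\begin{abstract}
We construct smooth arithmetically Gorenstein curves in $\PP^n$, for every $n\ge 9$, that do not specialize to any stick figure. Hence Gaeta's theorem on arithmetically Cohen--Macaulay space curves does not extend to all codimensions, even under the Gorenstein assumption.

We also prove that our curves in $\PP^9$ do not specialize to any arithmetically Gorenstein line arrangement with planar singularities, whatever the multiplicities.
\end{abstract}

\section*{Introduction}
A \emph{stick figure} is a reduced union of lines, no three of which pass through the same point. Its degree and genus can be read off a graph, so it is tempting to classify smooth projective curves by breaking them into stick figures. Whether this is always possible in $\PP^3$ is known as Zeuthen's problem, after a prize question of the Royal Danish Academy of 1901. In 1997 Hartshorne \cite{Ha} showed that the answer is negative.

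For curves with a good coordinate ring, on the other hand, the evidence has been positive:
\begin{compactitem}
\item[(i)] Every arithmetically Cohen--Macaulay (ACM) curve in $\PP^3$ specializes to a stick figure. This goes back to Gaeta \cite{Ga}; see also \cite{El}.
\item[(ii)] The same holds for arithmetically Gorenstein curves in $\PP^4$. Those with a given Betti table form an irreducible family, and Geramita and Migliore \cite{GM} found a stick figure in each family.
\item[(iii)] In any $\PP^n$, Migliore and Nagel \cite{MN} constructed an ACM stick figure with the Hilbert function of any given ACM curve.
\end{compactitem}
Does every smooth ACM curve, or at least every smooth arithmetically Gorenstein curve, specialize to a stick figure? To our knowledge both questions have remained open. Hartshorne's curves are not ACM, by (i), and the Hilbert function gives no obstruction, by (iii). Moreover, every smooth ACM curve does specialize to \emph{some} reduced union of lines (Example \ref{ex:cone}). An obstruction must therefore take the singularities of the limit into account. Our main result answers both questions.

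\begin{introthm}[Corollary \ref{cor:main}]
For every $n\ge 9$ there are smooth, connected, nondegenerate, arithmetically Gorenstein curves $C\subseteq\PP^n$, of arbitrarily large degree, such that no irreducible component of the Hilbert scheme through $C$ contains a stick figure.
\end{introthm}

The stick figure is not assumed to be ACM. Nor does it help to allow points of higher, but bounded, multiplicity.

\begin{introthm}[Corollary \ref{cor:mult}]
For every $k$ there is a smooth arithmetically Gorenstein curve $C$, in some projective space, such that each line arrangement to which $C$ specializes has a point lying on more than $k$ lines.
\end{introthm}

The idea is short. Our curves lie on a rigid surface that contains no curve of small genus, and their equations of low degree force every small deformation to stay on a copy of that surface. A degenerating family must then hide a curve of large genus in a component or in a singular point of its limit. The use of highly ample curves to transfer the deformations of a surface to a Hilbert scheme of curves is due to Fantechi and Pardini \cite{FP}, and was exploited by Vakil \cite{Va}. The Gorenstein curves we choose are the twisted anticanonical divisors of \cite{KMMNP}.

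In the second section we drop the bound on the multiplicities, and ask only that concurrent lines be coplanar. Such singularities can hide curves of any genus, so a finer argument is needed.

\begin{introthm}[Theorem \ref{thm:planar}]
There are smooth arithmetically Gorenstein curves in $\PP^9$ that do not specialize to any arithmetically Gorenstein line arrangement with planar singularities.
\end{introthm}

We do not know the smallest $n$ in which counterexamples exist; see Question \ref{q:small}.

\subsection*{Notation}
We work over $\CC$. For a closed subscheme $Z\subseteq\PP^n$ we write $I_Z\subseteq S=\CC[x_0,\ldots,x_n]$ for its saturated ideal, and $R_Z=S/I_Z$. We call $Z$ \emph{ACM}, or \emph{arithmetically Gorenstein}, if $R_Z$ is Cohen--Macaulay, respectively Gorenstein. By $\reg Z$ we mean the Castelnuovo--Mumford regularity of $I_Z$. A \emph{line arrangement} is a reduced union of lines. It has \emph{planar singularities} if the lines through any given point lie in a plane.

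We say that $C$ \emph{specializes} to $C_0$ if some irreducible component of the Hilbert scheme contains both. This holds whenever $C$ and $C_0$ are fibers of a flat family in $\PP^n$ over an irreducible base.

Let $y$ be a point of a reduced curve, with $b$ branches and delta invariant $\delta$. The \emph{genus of $y$} is $\delta-b+1$. Thus a node has genus $0$. The common point of $b$ concurrent lines has genus equal to the arithmetic genus of their union, which is at most $\binom{b-1}{2}$.

\section{Curves that remember a rigid surface}
We first recall why some condition on the singularities is necessary.

\begin{example}\label{ex:cone}
Let $C$ be a smooth ACM curve, and suppose that the hyperplane $x_0=0$ is transversal to it. Setting $x_0=0$ in the elements of $I_C$ gives the saturated ideal of the hyperplane section. Since $x_0$ is a nonzerodivisor on $R_C$, the substitution $x_0\mapsto tx_0$ defines a flat family. Its fiber at $t=0$ is the cone over the hyperplane section. So $C$ specializes to an arrangement of $\deg C$ concurrent lines, which has the same Betti table as $C$.
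\end{example}

Throughout this section, $X\subseteq\PP^{n_0}$ is a smooth, connected, nondegenerate ACM surface, with hyperplane class $H$ and canonical class $K$. We fix $n\ge n_0$ and let $W\subseteq\PP^n$ be the cone over $X$, with $W=X$ if $n=n_0$. We assume that
\begin{equation}\label{eq:rigid}
H^1(X,T_X)=0,\quad\text{and, if $n>n_0$, that }\ H^1(X,T_X(-j))=0\ \text{ for all } j>0.
\end{equation}
For $m\gg0$ choose a smooth connected curve $D_m\in|mH-K|$. Let $C_m\subseteq\PP^n$ be the intersection of the cone over $D_m$ with $n-n_0$ general hypersurfaces of degree $m$. In particular, $C_m=D_m$ if $n=n_0$.

\begin{lemma}[cf.\ \cite{KMMNP}]\label{lem:curves}
The curve $C_m$ is smooth, connected and arithmetically Gorenstein. Moreover,
\[
\omega_{D_m}\cong\OO_{D_m}(m)\qquad\text{and}\qquad I_{D_m}/I_X\cong\omega_{R_X}(-m).
\]
For any fixed $r$ and all $m\gg0$, the ideals $I_{C_m}$ and $I_W$ agree in degrees $\le r+1$.
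\end{lemma}

\begin{proof}
Consider the exact sequence $0\to\omega_X(-m)\to\OO_X\to\OO_{D_m}\to0$. Since $X$ is ACM, Serre duality gives $H^1(\omega_X(j))=0$ for all $j$. Hence $R_X$ surjects onto $\bigoplus_j H^0(\OO_{D_m}(j))$, with kernel $\omega_{R_X}(-m)$. So $D_m$ is ACM. By adjunction $\omega_{D_m}\cong\OO_{D_m}(m)$, and $D_m$ is arithmetically Gorenstein. The Gorenstein property passes to cones and to quotients by regular sequences.

The vertex of the cone has dimension $n-n_0-1$, so $C_m$ avoids it and is smooth by Bertini's theorem. It is connected because it is ACM. The last claim holds because the initial degree of $\omega_{R_X}(-m)$ tends to infinity with $m$.
\end{proof}

Let $P$ be the Hilbert polynomial of $W$, and let $\Hilb_P$ be the corresponding Hilbert scheme.

\begin{lemma}\label{lem:orbit}
The orbit of $W$ under $\PGL_{n+1}$ is open in $\Hilb_P$.
\end{lemma}

\begin{proof}
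Write $R_W=R_X[y_1,\ldots,y_{n-n_0}]$. This ring has depth at least $2$, so the tangent space to $\Hilb_P$ at $W$ is $\Hom_S(I_W,R_W)_0$. Its quotient by the tangent space to the orbit is
\[
T^1(R_W)_0=\bigoplus_{j\ge0}T^1(R_X)_{-j}\otimes\CC[y_1,\ldots,y_{n-n_0}]_j .
\]
By \cite{Sc}, $T^1(R_X)$ embeds in the first cohomology of the tangent sheaf of the punctured affine cone over $X$. In degree $-j$, this cohomology is $H^1(X,\mathcal{E}(-j))$, where $\mathcal{E}$ is an extension of $T_X$ by $\OO_X$. It vanishes for all relevant $j$, by \eqref{eq:rigid} and because $X$ is ACM. So the dimension of the orbit equals that of the tangent space, and the orbit is open.
\end{proof}

From now on $r$ is the Gotzmann number of $P$. We use the following two theorems of Gotzmann \cite{Go}. Every subscheme with Hilbert polynomial $P$ has regularity at most $r$. Furthermore, $Z\mapsto(I_Z)_r$ is a closed embedding of $\Hilb_P$ in a Grassmannian, and its image consists of the subspaces $V\subseteq S_r$ of codimension $P(r)$ such that $S_1V$ has codimension at least $P(r+1)$ in $S_{r+1}$.

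Take $m$ so large that the last claim of Lemma \ref{lem:curves} holds. Let $U$ be the set of ACM curves with the same Hilbert function as $C_m$. The ACM locus of a Hilbert scheme of curves is open, and on it the graded pieces of the ideals form vector bundles, by cohomology and base change. So $U$ is open, and we give it the reduced structure. For $C\in U$, the space $(I_C)_r$ satisfies Gotzmann's condition, since $S_1(I_C)_r\subseteq(I_C)_{r+1}$. We obtain a morphism
\[
U\longrightarrow\Hilb_P,\qquad C\longmapsto W(C),\qquad\text{with } W(C_m)=W.
\]
The saturated ideals of $C$ and $W(C)$ agree in degree $r$, hence in all degrees $\le r$. In particular, $C\subseteq W(C)$.

\begin{lemma}\label{lem:family}
Suppose that $C_m$ specializes to $C_0$. Then there are a smooth pointed curve $(T,0)$, a flat family $(C_t)_{t\in T}$ in $\PP^n$ with special fiber $C_0$, and a morphism $T\setminus\{0\}\to\PGL_{n+1}$, $t\mapsto a_t$, with the following property. For $t\ne0$ the curve $C_t$ is smooth, belongs to $U$, and satisfies $W(C_t)=a_tW$.
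\end{lemma}

\begin{proof}
By Lemma \ref{lem:orbit}, the smooth curves $C\in U$ for which $W(C)$ is a translate of $W$ form an open neighborhood $U'$ of $C_m$. It meets every irreducible component through $C_m$ in a dense subset. So there is a map from a smooth pointed curve to the Hilbert scheme that sends $0$ to $C_0$ and all other points into $U'$. After a finite base change, and after deleting finitely many points other than $0$, the map $t\mapsto W(C_t)$ lifts from the orbit to the group.
\end{proof}

The next lemma is a variant of the familiar fact that a family of curves in a fixed projective variety has a limit as a stable map.

\begin{lemma}\label{lem:tails}
Let $g\ge0$, and assume that every irreducible curve on $X$ has geometric genus larger than $g$. Let $\YY\to T$ be a flat projective family of curves over a smooth pointed curve, with $Y_0$ reduced and $Y_t$ smooth and connected for $t\ne0$. Suppose that there is a rational map $\varphi:\YY\dashrightarrow X$ that is not constant on the general fiber. Then $Y_0$ has a component of geometric genus larger than $g$, or a point of genus larger than $g$.
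\end{lemma}

\begin{proof}
Choose a resolution $\pi:\YY'\to\YY$ on which $\varphi$ is a morphism, and whose special fiber has simple normal crossing support. After shrinking $T$, we may assume that $\pi$ is an isomorphism away from $Y_0$. The degree of $\varphi^*H$ is the same on all fibers, and it is positive. So some component $E$ of the special fiber of $\YY'$ dominates a curve on $X$. The genus of $E$ is then larger than $g$. If $\pi(E)$ is a component of $Y_0$, we are done.

Otherwise $\pi(E)$ is a point $y$, with invariants $\delta$ and $b$. Let $F$ be the Milnor fiber of the smoothing at $y$, that is, the part of a nearby $Y_t$ lying in a small ball around $y$. By \cite{BG}, $F$ is a connected surface with $b$ boundary circles and first Betti number $2\delta-b+1$. So $F$ has genus $\delta-b+1$.

Let $E^\circ$ be obtained from $E$ by removing small discs around the points where it meets other components. For $t$ close to $0$, the part of $Y_t$ in a thin tube around $E^\circ$ is a finite unramified cover of $E^\circ$, and it is contained in $F$. Therefore the genus of $F$ is at least that of $E$.
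\end{proof}

\begin{theorem}\label{thm:general}
Let $X$ satisfy \eqref{eq:rigid}, and assume that every irreducible curve on $X$ has geometric genus larger than $g$, where $g\ge0$. For $m\gg0$, every reduced curve to which $C_m$ specializes has a component of geometric genus larger than $g$, or a point of genus larger than $g$.
\end{theorem}

\begin{proof}
Take the family of Lemma \ref{lem:family}. For $t\neq0$, compose $a_t^{-1}:C_t\to W$ with the projection $W\dashrightarrow X$ from the vertex. The composition is not constant, because the curves of $U$ span $\PP^n$. Now apply Lemma \ref{lem:tails}.
\end{proof}

\subsection*{Two kinds of rigid surfaces}
It remains to find surfaces to which Theorem \ref{thm:general} applies.

\begin{example}[A fake projective plane]\label{ex:fpp}
A fake projective plane is a smooth compact quotient $X$ of the unit ball of $\CC^2$ with $h^1(\OO_X)=h^2(\OO_X)=0$ and $K^2=9$. Borisov and Keum \cite{BK} constructed one that is embedded in $\PP^9$ by $H=2K$, with ideal generated by $84$ cubics. In particular it lies on no quadric.

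This surface is ACM. Indeed, $H^1(\OO_X(j))=0$ for all $j$, by Kodaira vanishing and Serre duality, and $h^0(\OO_X(j))=18j^2-9j+1$ for $j\ge0$. Since $h^0(\OO_X(2))=55=\dim S_2$, the ideal sheaf satisfies $H^1(\mathcal{I}_X(2))=0$. Also $H^2(\mathcal{I}_X(1))=H^3(\mathcal{I}_X)=0$. So $X$ is $3$-regular and linearly normal, and hence projectively normal. Its $h$-vector is $(1,7,28)$.

Condition \eqref{eq:rigid} holds for every $n\ge 9$. The vanishing of $H^1(T_X)$ is the rigidity theorem of Calabi and Vesentini \cite{CV}. For $j>0$, the group $H^1(T_X(-j))$ is dual to
\[
H^1\bigl(X,\ \omega_X\otimes\Omega_X\otimes\det\Omega_X\otimes\omega_X^{\otimes(2j-1)}\bigr).
\]
The cotangent bundle of a compact ball quotient is ample. Griffiths' theorem \cite[\S7.3]{La} states that $H^i(\omega_X\otimes\mathcal{E}\otimes\det\mathcal{E}\otimes\mathcal{L})=0$ for $i>0$ when $\mathcal{E}$ is ample and $\mathcal{L}$ is a nef line bundle. So this group vanishes too.

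Finally, a holomorphic map $\CC\to X$ lifts to the ball, and is constant by Liouville's theorem. Hence $X$ contains no curve of geometric genus $0$ or $1$.
\end{example}

\begin{corollary}\label{cor:main}
For every $n\ge9$ there are smooth, connected, nondegenerate, arithmetically Gorenstein curves in $\PP^n$, of arbitrarily large degree, that do not specialize to any line arrangement with at most three lines through each point. In particular, they do not specialize to any stick figure.
\end{corollary}

\begin{proof}
All points of such an arrangement have genus at most $1$. Apply Theorem \ref{thm:general}, with $g=1$, to Example \ref{ex:fpp}.
\end{proof}

In $\PP^9$ these curves have degree $36m-18$, genus $18m^2-9m+1$, and $h$-vector $(1,8,36,\ldots,36,8,1)$. By \cite{MN} there are ACM stick figures with exactly these invariants. They lie on other components of the Hilbert scheme.

\begin{example}[Beauville surfaces]\label{ex:beauville}
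Let $d\ge5$ be coprime to $6$, and let $F$ be the Fermat plane curve of degree $d$. The group $G=(\Z/d)^2$ acts on $F$, and the quotient map $F\to\PP^1$ has three branch points, each of order $d$. After twisting the action on the second factor by a suitable automorphism of $G$, the diagonal action on $F\times F$ is free; see \cite{Ca}. Let $X=(F\times F)/G$.

The curve $F$ has no nonzero invariant $1$-form. It has no nonzero invariant quadratic differential either, since one would descend to $\PP^1$ with at most three simple poles. As $H^0(T_F)=0$, the K\"unneth formula gives $H^1(\OO_X)=H^1(T_X)=0$. In particular, a large multiple of an ample class embeds $X$ as an ACM surface in some $\PP^{n_0}$.

Let $B$ be the normalization of an irreducible curve on $X$. One of the two projections $X\to\PP^1$ is not constant on $B$; call $e$ its degree on $B$. Over each of the three branch points, all ramification indices of $B\to\PP^1$ are divisible by $d$. So $e\ge d$, and the Riemann--Hurwitz formula gives
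\[
2g(B)-2\ \ge\ -2e+3\left(e-\frac ed\right)\ \ge\ d-3.
\]
Thus every irreducible curve on $X$ has geometric genus at least $(d-1)/2$.
\end{example}

\begin{corollary}\label{cor:mult}
For every $k\ge1$ there is a smooth arithmetically Gorenstein curve $C$ such that each line arrangement to which $C$ specializes has a point lying on more than $k$ lines.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:general} to Example \ref{ex:beauville}, with $n=n_0$, $g=\binom{k-1}{2}$ and $d>2g+1$.
\end{proof}

\section{Planar singularities are not enough}
In this section $X\subseteq\PP^9$ is the surface of Example \ref{ex:fpp}, and $n=9$. So $C_m\in|mH-K|$.

\begin{theorem}\label{thm:planar}
For $m\gg0$, the curve $C_m$ does not specialize to any arithmetically Gorenstein line arrangement with planar singularities.
\end{theorem}

Suppose by contradiction that $C_m$ specializes to such an arrangement $C_0$. The Hilbert function is constant on the ACM locus of an irreducible component, so $C_0\in U$. Set
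\[
X_0=W(C_0),\qquad R=R_{X_0},\qquad A=R_{C_0},\qquad J=I_{C_0}/I_{X_0}\subseteq R.
\]
The points of $C_0$ may have large genus, so Lemma \ref{lem:tails} says nothing about $C_0$ itself. We will apply it to a general hyperplane section of $X_0$.

\begin{lemma}\label{lem:limit}
For $m\gg0$, the ring $R$ is Cohen--Macaulay with $h$-vector $(1,7,28)$, the ideal $I_{X_0}$ is generated by cubics, and $J\cong\omega_R(-m)$.
\end{lemma}

\begin{proof}
In degrees $\le r$ the ring $R$ agrees with $A$, and in degrees $\ge r$ its Hilbert function is $P$. So $R$ has the Hilbert function of $R_X$, and $J$ has that of $\omega_{R_X}(-m)$. Since $h^0(\omega_X)=0$, we get $J_j=0$ for $j\le m$. It follows that
\[
\Tor_i^S(R,\CC)_j\longrightarrow\Tor_i^S(A,\CC)_j
\]
is injective for $j-i\le m$. If $m\ge r$, this range contains all nonzero Betti numbers of $R$. The ring $A$ is Gorenstein of codimension $8$, and its Hilbert function shows that $\omega_A\cong A(m)$. So $\Tor_i^S(A,\CC)_j$ vanishes for $i\ge8$, except when $i=8$ and $j-i=m+2$. Hence $R$ has projective dimension at most $7$, and is Cohen--Macaulay. Its $h$-vector is that of $X$. An Artinian reduction of $R$ is therefore $\CC[z_1,\ldots,z_7]/(z_1,\ldots,z_7)^3$, and $I_{X_0}$ is generated by cubics.

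Since $R$ has depth $3$ and $A$ has depth $2$, the module $J$ is maximal Cohen--Macaulay. So is its dual $M=\Hom_R(J,\omega_R)$, which fits into an exact sequence
\[
0\longrightarrow\omega_R\longrightarrow M\longrightarrow A(m)\longrightarrow0.
\]
The Hilbert series of a maximal Cohen--Macaulay module determines that of its dual. So $M$ has the Hilbert series of $R(m)$, and is generated in degrees $\le 2-m$. In these degrees $\omega_R$ vanishes, and $M$ agrees with $A(m)$. Thus $M$ is generated by one element of degree $-m$. Comparing Hilbert series gives $M\cong R(m)$, and dualizing again gives $J\cong\omega_R(-m)$.
\end{proof}

The ideals of $S$ generated by cubics form a family of finite type. By Noetherian induction on this family there is an integer $N$, \emph{independent of $m$ and $C_0$}, with the following properties.
\begin{compactenum}[(a)]
\item Each minimal prime of $R$ is annihilated by a nonzero form of $R$ of degree at most $N$.
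\item The non-Gorenstein locus of $X_0$ has at most $N$ irreducible components.
\item A line not contained in the singular locus of $X_0$ meets it in at most $N$ points.
\item The variety of lines on $X_0$ has at most $N$ irreducible components. In each of them, the lines that meet a given line form a closed set with at most $N$ irreducible components.
\end{compactenum}
We assume from now on that $m$ is so large that
\[
\mu:=\frac{m+2}{2}-N\ >\ N^2+2N .
\]

\begin{lemma}\label{lem:reduced}
The surface $X_0$ is smooth at the general point of each line of $C_0$, and each component of $X_0$ contains such a line. In particular $X_0$ is reduced. Away from at most $N$ points, $X_0$ is Gorenstein and $C_0$ is a Cartier divisor on it.
\end{lemma}

\begin{proof}
Let $\qq\subseteq R$ be the prime of a line of $C_0$, and let $B=R_\qq$, with maximal ideal $\mathfrak{n}$. Since $C_0$ is reduced, $\mathfrak{n}=J_\qq$ is a canonical module of $B$. So $\mathfrak{n}:\mathfrak{n}=B$ in the total ring of fractions. On the other hand $B:\mathfrak{n}\ne B$, because $B$ has depth $1$. Hence $(B:\mathfrak{n})\mathfrak{n}=B$, and $B$ is a discrete valuation ring. This proves the first claim.

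Let $\pp$ be a minimal prime of $R$, and let $f\ne0$ be a form of degree at most $N$ with $f\pp=0$. If the component defined by $\pp$ contained no line of $C_0$, then $f$ would lie in every prime $\qq$ as above, and hence in $J$. This is impossible, since $N\le m$. So $X_0$ is generically reduced, and being Cohen--Macaulay it is reduced.

The ideal sheaf of $C_0$ in $X_0$ is isomorphic to $\omega_{X_0}(-m)$, so it is invertible exactly at the Gorenstein points of $X_0$. It is invertible away from $C_0$ and at the general point of each line of $C_0$. The remaining points are finite in number, and we conclude by (b).
\end{proof}

Note that each line of $C_0$ lies on exactly one component of $X_0$. To identify the components we use a theorem of Benedetti, Di Marca and Varbaro \cite{BDV}: if $Y$ is an arithmetically Gorenstein line arrangement with planar singularities, then the number of lines of $Y$ that meet a given one is $\reg Y-1$. In our case $\reg C_0=m+3$, so this number is $m+2$.

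\begin{lemma}\label{lem:quadric}
Let $\Sigma$ be a component of $X_0$ that is not a plane. Then $\Sigma$ is a smooth quadric, and each of its rulings contains at least $\mu$ lines of $C_0$. Moreover, a point on one of these lines lies on at most three lines of $C_0$.
\end{lemma}

\begin{proof}
Let $L\subseteq\Sigma$ be a line of $C_0$. Suppose that four lines of $C_0$, including $L$, pass through one point. They are coplanar, and every cubic containing them contains their plane. This plane is then a second component of $X_0$ through $L$, a contradiction. This proves the last claim.

It follows that the $m+2$ lines meeting $L$ cut it in at least $(m+2)/2$ distinct points. By (c), at least $\mu$ of these points are smooth on $X_0$, and the lines through them lie on $\Sigma$. In short:
\begin{equation}\label{eq:many}
\text{$L$ is met in at least $\mu$ distinct points by other lines of $C_0$ lying on $\Sigma$.}
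\end{equation}
Choose one such line through each of these points. Since $\mu>N^2$, more than $N$ of them belong to one irreducible component $\Phi_L$ of the variety of lines on $X_0$. All lines of $\Phi_L$ lie on $\Sigma$, and $\dim\Phi_L\le1$ because $\Sigma$ is not a plane. By (d), $\Phi_L$ is a curve and all its lines meet $L$. They sweep out $\Sigma$, and their point of intersection with $L$ is not constant.

By \eqref{eq:many}, $\Sigma$ contains more than $2N$ lines of $C_0$. So three of them, $L_1$, $L_2$ and $L_3$, give the same family $\Phi$. If two of these were coplanar, the general line of $\Phi$ would lie in their plane, and $\Sigma$ would be that plane. So they are pairwise skew. The lines of $\Phi$, and hence $\Sigma$, lie in the $3$-space spanned by $L_1$ and $L_2$. Thus $\Sigma$ is swept out by the transversals to three skew lines of $\PP^3$, and is a smooth quadric. The claim on the rulings follows from \eqref{eq:many}, applied first to $L$ and then to a line of the other ruling.
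\end{proof}

\begin{lemma}\label{lem:section}
A general hyperplane section $\Gamma_0$ of $X_0$ is a reduced union of lines and smooth conics, and all its points have genus at most $1$.
\end{lemma}

\begin{proof}
The first claim follows from Lemmas \ref{lem:reduced} and \ref{lem:quadric}. The curve $\Gamma_0$ is locally Gorenstein, by Lemma \ref{lem:reduced}. It is ACM with $h$-vector $(1,7,28)$, so $H^1(\OO_{\Gamma_0}(1))=0$. A singular point $y$ of $\Gamma_0$ is a general point of an irreducible curve $\ell$ that lies on two or more components of $X_0$. We distinguish two cases.

Suppose first that all components through $\ell$ are planes. Near $y$, the curve $\Gamma_0$ coincides with the union $Y$ of its lines through $y$. This is a cone over a finite set of points, and it is Gorenstein at the vertex. So $Y$ is arithmetically Gorenstein, say with $\omega_Y\cong\OO_Y(a)$. The group $H^1(\OO_Y(1))$ is a quotient of $H^1(\OO_{\Gamma_0}(1))=0$. By duality $H^0(\OO_Y(a-1))=0$, which means that $a\le0$. Hence the genus of $y$ is $h^0(\omega_Y)\le1$.

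Suppose now that $\ell$ lies on a quadric component. The lines of one of its rulings all meet $\ell$, in distinct points, and more than $N$ of them belong to $C_0$. So we can pick a point $x\in\ell$ on one of these lines at which $C_0$ is cut out by a single function $w$. By Lemma \ref{lem:quadric}, the germ of $C_0$ at $x$ consists of at most three coplanar lines. In particular it has embedding dimension at most $2$, and therefore
\[
\widehat{\OO}_{X_0,x}\cong\CC[[u,v,w]]/(f_1\cdots f_s),
\]
where $f_1,\ldots,f_s$ define the components of $X_0$ through $x$. Each $f_i(u,v,0)$ defines $k_i\ge1$ of the lines, and $k_1+\cdots+k_s\le3$. If the $i$-th and the $j$-th component contain $\ell$, let $e_{ij}$ be the multiplicity of $\ell$ in their intersection. Distinct lines are transversal, so
\[
e_{ij}\ \le\ \dim_\CC\CC[[u,v,w]]/(f_i,f_j,w)\ =\ k_ik_j .
\]
By semicontinuity, $X_0$ has embedding dimension at most $3$ at the general point of $\ell$. So $(\Gamma_0,y)$ is a plane curve germ with two or three smooth branches, and its delta invariant is the sum of the $e_{ij}$. With two branches this sum is at most $2$, and with three branches it is at most $3$. In both cases $y$ has genus at most $1$.
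\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:planar}]
Take the family $(C_t)_{t\in T}$ of Lemma \ref{lem:family}. All its members belong to $U$, so the surfaces $X_t=W(C_t)$ form a flat family, with special fiber $X_0$ and with $X_t=a_tX$ for $t\ne0$. Intersect them with a fixed general hyperplane, and shrink $T$. This gives a flat family of curves $\Gamma_t$, smooth and connected for $t\ne0$, and $a_t^{-1}$ embeds $\Gamma_t$ in $X$. Since $X$ contains no curve of geometric genus $0$ or $1$, Lemma \ref{lem:tails} produces a component or a point of $\Gamma_0$ of genus at least $2$. This contradicts Lemma \ref{lem:section}.
\end{proof}

The bound $n\ge9$ comes from the embedding of one particular surface, and we have no reason to believe that it is optimal. In view of \cite{Ga} and \cite{GM}, the following cases are left.

\begin{question}\label{q:small}
Does every smooth ACM curve in $\PP^n$ specialize to a stick figure when $4\le n\le 8$? Does every smooth arithmetically Gorenstein curve do so when $5\le n\le8$?
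\end{question}

\end{document}
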